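\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrow}{w^{\mathrm{row}}}
\newcommand{\wcol}{w^{\mathrm{col}}}
\DeclareMathOperator{\load}{load}

\title{Large graphs of girth five embed in their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is packable if it is isomorphic to a subgraph of its own complement. Faudree, Rousseau, Schelp and Schuster conjectured in 1981 that stars are the only graphs of girth at least five that are not packable. This was known for girth at least six, and for $n$-vertex graphs of girth five with up to about $2n$ edges, whereas such graphs can have $\Theta(n^{3/2})$ edges. We prove the conjecture for all sufficiently large $n$. The relevant parameter turns out to be the codegree, the largest number of common neighbors of two vertices. For every $\eps>0$ there is $c>0$ such that every large graph with codegree at most $c\ln n$ and maximum degree at most $(1-\eps)n$ is packable, and any two large graphs with codegree at most $c\ln n$ and maximum degree at most $(\frac12-\eps)n$ pack. The order $\ln n$ and the constant $\frac12$ are both best possible. The proof rests on a weighted random process whose survival bound resembles Marashdeh's averaging anchor lemma for equitable colorings.
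\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite, without loops or multiple edges. Two graphs $G$ and $H$ of the same order $n$ \emph{pack} if some bijection $V(G)\to V(H)$ sends no edge of $G$ to an edge of $H$. A graph is \emph{packable} if it packs with a copy of itself, that is, if it embeds in its own complement. The \emph{girth} of a graph is the length of its shortest cycle, and is infinite for a forest. The \emph{codegree} $\kappa(G)$ is the largest number of common neighbors of two distinct vertices. Thus $\kappa(G)\le1$ exactly when $G$ has no $4$-cycle.

Every graph with at most $n-2$ edges is packable~\cite{BE,SS}, and the star $K_{1,n-1}$ shows that one more edge can be too many. Faudree, Rousseau, Schelp and Schuster~\cite{FRSS} proposed that, once short cycles are excluded, no bound on the number of edges is needed.

\begin{conjecture}[\cite{FRSS}]\label{con:frss}
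Every graph of girth at least five, other than a star, is packable.
\end{conjecture}

They proved this for graphs with at most $\frac65n-2$ edges. Wo\'zniak~\cite{Wozniak} proved it for girth at least eight, Brandt~\cite{Brandt} for girth at least seven, and G\"orlich and \.Zak~\cite{GZ09} for girth at least six. For girth five the strongest result known to us is also due to G\"orlich and \.Zak~\cite{GZ12}. It covers, for each $\eps>0$, large graphs with at most $(2-\eps)n$ edges. A graph of girth five can have $\Theta(n^{3/2})$ edges.

Other packing theorems constrain the maximum degrees. Sauer and Spencer~\cite{SS} showed that $2\Delta(G)\Delta(H)<n$ suffices, and Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that $(\Delta(G)+1)(\Delta(H)+1)\le n+1$ does. Cames van Batenburg and Kang~\cite{CK} confirmed this when one graph has bounded codegree and the two maximum degrees are sufficiently unbalanced. Lin and Yang~\cite{LY} confirmed it when one maximum degree is fixed and $n$ is large. Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} gained a logarithmic factor over the conjectured bound when one graph is bipartite and its maximum degree is large but at most $0.001n^{1/5}$.

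No condition of this kind implies Conjecture~\ref{con:frss}, for two reasons. First, the Moore bound permits a regular graph of girth five to have degree close to $\sqrt n$. Then $\Delta^2$ is about $n$, and counting forbidden positions by a union bound leaves no room. Second, an irregular graph of girth five may have vertices of degree linear in $n$. We overcome both difficulties for large graphs.

\begin{theorem}[Girth five]\label{thm:girth}
There is $n_0$ such that every graph of girth at least five on $n\ge n_0$ vertices, other than $K_{1,n-1}$, is packable.
\end{theorem}

This settles Conjecture~\ref{con:frss} for all but finitely many graphs. Our $n_0$ is very large, and we prove nothing new about the graphs below it.

The absence of triangles is used only when one vertex is adjacent to most of the others. Away from that case a much weaker hypothesis suffices.

\begin{theorem}[Codegree as a parameter]\label{thm:one}
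For every $\eps>0$ there are $c>0$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\kappa(G)\le c\ln n$ and $\Delta(G)\le(1-\eps)n$ is packable.
\end{theorem}

The argument also applies to two unrelated graphs.

\begin{theorem}[Two graphs]\label{thm:two}
For every $\eps>0$ there are $c>0$ and $n_0$ such that any two graphs on $n\ge n_0$ vertices, each with codegree at most $c\ln n$ and maximum degree at most $(\frac12-\eps)n$, pack.
\end{theorem}

The logarithm in these two theorems cannot be replaced by a function of larger order, and the constant $\frac12$ cannot be increased.

\begin{theorem}[Lower bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every sufficiently large $n$ there is an $n$-vertex graph $G$ with $\kappa(G)\le25\ln n$ and $\Delta(G)\le3\sqrt{n\ln n}$ that is not packable.
\item[\textup{(ii)}] For infinitely many $n$ there are two $n$-vertex graphs, each with codegree at most $1$ and maximum degree at most $\lceil n/2\rceil$, that do not pack.
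\end{enumerate}
\end{theorem}

\subsection*{Method}
We take the language of anchors, and a motivating estimate, from Marashdeh's work on equitable coloring~\cite{Mar}. There a color class is built from a few \emph{anchors} and completed inside a reservoir $B'$ of vertices. The union bound allows $\rho$ anchors of degree $\Delta$ to dominate $\rho\Delta$ vertices. The averaging anchor lemma \cite[Lemma~5.1]{Mar} shows that random anchors leave, on average, a fraction of about $(1-\Delta/|B'|)^\rho$ of the reservoir undominated. So $\rho\Delta$ may exceed $|B'|$ by a logarithmic factor.

In a packing of $G$ with $H$, the images of the neighbors of a vertex $v$ are its anchors, and $v$ needs a position that they do not dominate. For graphs of small codegree this is the regime $\rho\Delta\ge|B'|$ in which the averaging is needed. We cannot quote the lemma, because every vertex is an anchor for its neighbors and is itself confined by earlier anchors. We instead draw one anchor at a time, rescaling the surviving positions so that their expected weight is unchanged. Small codegree makes the weights concentrate, and this keeps the next anchor well spread. Rescaling of this kind goes back to Johansson's work on coloring triangle-free graphs~\cite{Joh}; see also \cite[Chapter~13]{MR}. A single round of random anchors is also the main tool of~\cite{ABSS}.

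Random greedy arguments, such as the conflict-free matching theorems of \cite{DP,GJKKL}, naturally give almost perfect matchings, whereas we need a bijection. We spend part of the logarithmic gain on drawing ten anchors for each vertex of each graph, all mutually compatible and with no attempt at injectivity. A bijection is then extracted by Hall's theorem, as in Walkup's theorem on random bipartite digraphs~\cite{Walkup}.

The few vertices of very large degree receive prescribed anchors before the random process begins. Pairing them with vertices of small degree is a standard step in packing arguments. What has to be arranged here is that every remaining vertex keeps a reservoir of linear size.

\subsection*{Notation}
We write $V:=V(G)$ and $W:=V(H)$, and treat these sets as disjoint even when $H$ is a copy of $G$. The neighborhood $N(v)$ and the degree $\deg(v)$ are taken in the graph that contains $v$, and $N(S):=\bigcup_{v\in S}N(v)$. The two largest terms of the degree sequence of $G$ are $\Delta_1(G)\ge\Delta_2(G)$.

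A \emph{cell} is an element of $V\times W$. The sets $\{v\}\times W$ are \emph{rows}, the sets $V\times\{y\}$ are \emph{columns}, and both are \emph{lines}. Cells $(v,y)$ and $(u,z)$ \emph{clash} if $uv\in E(G)$ and $yz\in E(H)$. Two cells of one line never clash. A \emph{packing} is a set of cells that meets every line exactly once and contains no clashing pair. For a function $w$ on cells, $w(S):=\sum_{e\in S}w(e)$. Asymptotic notation refers to $n\to\infty$ with $\eps$ and $\alpha$ fixed.

\subsection*{Organization}
The weighted anchor lemma is proved in Section~\ref{sec:lemma}. Section~\ref{sec:random} applies it to graphs of moderate maximum degree. Section~\ref{sec:hubs} deals with large degrees and proves Theorems~\ref{thm:girth}, \ref{thm:one} and~\ref{thm:two}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:concl} collects open problems.

\section{The weighted anchor lemma}\label{sec:lemma}

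We use Freedman's inequality~\cite{Freedman} in its one-sided form. Let $T_0,\dots,T_N$ be a martingale. Suppose that, in every outcome, $T_i-T_{i-1}\le b$ for all $i$ and the conditional variances of the increments sum to at most $\sigma^2$. Then for $\lambda>0$,
\begin{equation}\label{eq:freedman}
\PP\Bigl[\max_iT_i\ge T_0+\lambda\Bigr]\;\le\;\exp\Bigl(-\frac{\lambda^2}{2(\sigma^2+b\lambda)}\Bigr).
\end{equation}

Consider a random sequence $f_1,\dots,f_N$ of \emph{anchors}. Each is either a cell or a void symbol $*$, which clashes with nothing. Let $\PP_i$ and $\E_i$ denote probability and expectation conditional on $f_1,\dots,f_{i-1}$, and for a cell $e$ put
\[
q_i(e)\;:=\;\PP_i[\,f_i\text{ clashes with }e\,].
\]
Provided that these numbers are less than $1$, we define \emph{weights} by $w_0(e):=1$ and
\begin{equation}\label{eq:weights}
w_i(e)\;:=\;\begin{cases}0&\text{if $f_i$ clashes with $e$,}\\[2pt] w_{i-1}(e)/(1-q_i(e))&\text{otherwise.}\end{cases}
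\end{equation}
A cell has positive weight exactly when it clashes with none of the anchors drawn so far.

\begin{lemma}[Weighted anchor lemma]\label{lem:anchor}
Let $G$ and $H$ have maximum degree at most $D$ and codegree at most $t$, and let $0<\theta\le\frac12$ and $M\ge1$. Suppose that in every outcome, for every cell $e$,
\begin{enumerate}
\item[\textup{(W1)}] $q_i(e)\le\theta$ for all $i$, and $\sum_iq_i(e)\le\frac12\ln M$.
\end{enumerate}
Then each sequence $w_0(e),\dots,w_N(e)$ is a martingale with values in $[0,M]$. Suppose also that in every outcome, for every cell $e$,
\begin{enumerate}
\item[\textup{(W2)}] $\sum_i\PP_i[f_i=e]\le\mu$.
\end{enumerate}
Let $X\subseteq V$, $Y\subseteq W$ and $\emptyset\ne S\subseteq X\times Y$. Fix a time $\tau(e)\in\{0,\dots,N\}$ for each $e\in S$, and put $T_i:=\sum_{e\in S}w_{\min\{i,\tau(e)\}}(e)$. With
\[
\sigma^2:=\mu M^2|X||Y|(D+t|X|)(D+t|Y|),\qquad m:=\min\{|X|,D\}\min\{|Y|,D\},
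\]
we have, for every $\lambda>0$,
\begin{align}
\PP\Bigl[\max_iT_i\ge|S|+\lambda\Bigr]&\;\le\;\exp\Bigl(-\frac{\lambda^2}{2(\sigma^2+M\theta|S|\lambda)}\Bigr),\label{eq:upper}\\
\PP\Bigl[\min_iT_i\le|S|-\lambda\Bigr]&\;\le\;\exp\Bigl(-\frac{\lambda^2}{2(\sigma^2+Mm\lambda)}\Bigr).\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Put $\widehat w_i(e):=w_{i-1}(e)/(1-q_i(e))$. Since $1/(1-q)\le\exp(2q)$ for $0\le q\le\frac12$, condition (W1) gives $w_i(e)\le\widehat w_i(e)\le M$. By \eqref{eq:weights},
\[
w_i(e)-w_{i-1}(e)\;=\;\widehat w_i(e)\bigl(q_i(e)-\mathbf 1[f_i\text{ clashes with }e]\bigr),
\]
and this has conditional mean zero. That proves the first assertion.

Let $\Lambda_i$ be the sum of $\widehat w_i(e)$ over the cells $e\in S$ that clash with $f_i$ and have $\tau(e)\ge i$. Then $T_i-T_{i-1}=\E_i\Lambda_i-\Lambda_i$. For a cell $f=(u,z)$ put $m(f):=|N(u)\cap X|\,|N(z)\cap Y|$, and put $m(*):=0$. Then
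\[
0\le\Lambda_i\le M\,m(f_i)\le Mm,\qquad 0\le\E_i\Lambda_i\le M\theta|S| ,
\]
so $-Mm\le T_i-T_{i-1}\le M\theta|S|$. By (W2), the conditional variances sum to at most
\[
\sum_i\E_i\Lambda_i^2\;\le\;\mu M^2\sum_{f\in V\times W}m(f)^2\;=\;\mu M^2\sum_{u\in V}|N(u)\cap X|^2\sum_{z\in W}|N(z)\cap Y|^2 .
\]
The codegree bound gives
\[
\sum_{u\in V}|N(u)\cap X|^2\;=\;\sum_{v,v'\in X}|N(v)\cap N(v')|\;\le\;|X|(D+t|X|),
\]
and likewise for $Y$. Hence the variances sum to at most $\sigma^2$. As $T_0=|S|$, it remains to apply \eqref{eq:freedman} to $T_i$ and to $-T_i$.
\end{proof}

\begin{remark}
Because no weight exceeds $M$, inequality \eqref{eq:lower} shows that about a $1/M$ fraction of $S$, at least, clashes with no anchor. This is the counterpart of the product bound in \cite[Lemma~5.1]{Mar}. It remains useful when the union bound $\sum_iq_i(e)$ is as large as a small multiple of $\ln n$.
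\end{remark}

\section{Anchors drawn at random}\label{sec:random}

The next proposition handles degrees up to order $\sqrt{n\ln n}$. It allows a set $Z$ of forbidden cells, as in the list packing of Gy\H{o}ri, Kostochka, McConvey and Yager~\cite{GKMY}. It matters for Section~\ref{sec:hubs} that some lines may be almost entirely forbidden.

\begin{proposition}[Moderate degrees]\label{prop:core}
Let $0<\alpha\le1$, let $n$ be sufficiently large in terms of $\alpha$, and put $D:=\sqrt{\alpha n\ln n/16000}$. Let $G$ and $H$ be $n$-vertex graphs with maximum degree at most $D$ and codegree at most $\ln n$. Let $Z$ be a set of at most $n^{7/4}$ cells such that every line has at least $\alpha n$ cells outside $Z$. Then there is a packing disjoint from $Z$.
\end{proposition}

\begin{proof}
Put
\[
t:=\ln n,\qquad \theta:=\frac{4D}{\alpha n},\qquad M:=n^{1/100},\qquad \mu:=\frac{40M}{\alpha n},\qquad s:=\lceil n^{1/10}\rceil .
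\]

\emph{Step 1: the process.} Order the $2n$ lines arbitrarily and give each of them ten consecutive steps, so that there are $N=20n$ steps. Call a weight function $w$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $w(\ell\setminus Z)\ge0.99\,|\ell\setminus Z|$ for every line $\ell$;
\item[(R2)] $w(\{v\}\times N(y))\le2D$ and $w(N(v)\times\{y\})\le2D$ for all $v\in V$ and $y\in W$.
\end{enumerate}
Suppose that step $i$ belongs to the line $\ell$. If $w_{i-1}$ is regular, draw $f_i$ from $\ell\setminus Z$ with probability proportional to $w_{i-1}$. Otherwise \emph{halt}, setting $f_j:=*$ for all $j\ge i$. The weights are updated by \eqref{eq:weights}. Every cell drawn lies outside $Z$ and has positive weight when it is drawn, so no two anchors clash.

We check the hypotheses of Lemma~\ref{lem:anchor}. Whenever a cell is drawn, the normalizing sum is at least $\alpha n/2$, by (R1). Let $e=(v,y)$. At a step of the row of $u$ we have $q_i(e)=0$ unless $u\in N(v)$. In that case, unless the process has halted, (R2) gives
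\[
q_i(e)\;\le\;\frac{w_{i-1}(\{u\}\times N(y))}{\alpha n/2}\;\le\;\theta .
\]
Steps of columns are symmetric. So $q_i(e)$ is nonzero for at most $20D$ values of $i$, and
\[
\sum_iq_i(e)\;\le\;20D\theta\;=\;\frac{80D^2}{\alpha n}\;=\;\tfrac12\ln M .
\]
This is (W1), and it follows that all weights are at most $M$. A given cell can be drawn in only twenty steps, each time with conditional probability at most $2M/(\alpha n)$. This is (W2).

\emph{Step 2: the weights stay regular.} Let $\wrow(e)$ be the weight of $e$ just before the first step of its row, and define $\wcol(e)$ in the same way using its column. Let $\mathcal E$ be the event that the process never halts and that
\begin{enumerate}
\item[(R3)] $\wrow(X\times Y)\le1.1s^2$ and $\wcol(X\times Y)\le1.1s^2$ whenever $|X|=|Y|=s$.
\end{enumerate}
We claim that $\PP[\mathcal E]=1-o(1)$. For (R1) apply \eqref{eq:lower} to $S=\ell\setminus Z$. For (R2) apply \eqref{eq:upper} to $S=\{v\}\times N(y)$ and to $S=N(v)\times\{y\}$. In these applications $\tau(e)=N$. For (R3) apply \eqref{eq:upper} to $S=X\times Y$, with $\tau(e)$ the time that defines $\wrow(e)$ or $\wcol(e)$.

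We have $D=n^{1/2+o(1)}$, $\theta=n^{-1/2+o(1)}$ and $\mu M^2=n^{-0.97+o(1)}$. Up to exchanging rows and columns, the parameters are as follows. The last two columns are upper bounds, and $b$ stands for $Mm$ in the first line and for $M\theta|S|$ in the other two.
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $|X|$ & $|Y|$ & $\lambda$ & $\sigma^2$ & $b$\\
\midrule
(R1) & $1$ & $n$ & $|S|/100=\Theta(n)$ & $n^{1.53+o(1)}$ & $n^{0.51+o(1)}$\\
(R2) & $1$ & $\le D$ & $D$ & $n^{0.53+o(1)}$ & $n^{0.01+o(1)}$\\
(R3) & $s$ & $s$ & $s^2/10$ & $n^{0.23+o(1)}$ & $n^{-0.29+o(1)}$\\
\bottomrule
\end{tabular}
\end{center}
Each of the $O(n^2)$ inequalities in (R1) and (R2) therefore fails at some time with probability at most $\exp(-n^{0.47-o(1)})$. Each inequality in (R3) fails with probability at most $\exp(-n^{0.17-o(1)})$, and there are at most $2n^{2s}=\exp(n^{0.1+o(1)})$ of them. A union bound proves the claim.

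\emph{Step 3: Hall's condition.} Regard the anchors as the edges of a bipartite graph $F$ between $V$ and $W$. A perfect matching of $F$ is a packing disjoint from $Z$. Suppose there is none. By Hall's theorem there are $X_0\subseteq V$ and $Y_0\subseteq W$ with $|X_0|=|Y_0|+1$ such that all $F$-neighbors of $X_0$ lie in $Y_0$. Then all $F$-neighbors of $W\setminus Y_0$ lie in the smaller set $V\setminus X_0$. As $|X_0|+|W\setminus Y_0|=n+1$, on one of the two sides there is a set of $r\le(n+1)/2$ vertices whose $F$-neighbors lie in a set of size $r$. By symmetry it suffices to bound the probability that $\mathcal E$ holds and this happens on the side $V$.

Fix $X\subseteq V$ and $Y\subseteq W$ with $|X|=|Y|=r$. Let $I$ be the set of the $10r$ steps that belong to the rows of $X$. Let $\mathcal B$ be the event that $f_i\in X\times Y$ for all $i\in I$, and put $p_i:=\PP_i[f_i\in X\times Y]$. The variable $\prod_{i\in I}\mathbf 1[f_i\in X\times Y]/p_i$, in which a factor with $p_i=0$ is read as $0$, has expectation at most $1$. So by Markov's inequality, for any constant $\beta>0$,
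\begin{equation}\label{eq:markov}
\text{if }\prod_{i\in I}p_i\le\beta\text{ throughout }\mathcal E,\text{ then }\PP[\mathcal B\cap\mathcal E]\le\beta .
\end{equation}

Suppose first that $r\le n^{4/5}$. We always have $p_i\le2Mr/(\alpha n)$. Summed over all choices of $X$ and $Y$, the probability in \eqref{eq:markov} is at most
\[
\Bigl(\frac{\mathrm{e}n}{r}\Bigr)^{2r}\Bigl(\frac{2Mr}{\alpha n}\Bigr)^{10r}
=\Bigl(\mathrm{e}^2(2/\alpha)^{10}\,n^{1/10}(r/n)^8\Bigr)^{r}\;\le\;n^{-r}.
\]

Suppose now that $r>n^{4/5}$, and that $\mathcal E$ holds. The weights in a row do not change during its own ten steps. So these steps share a common value of $p_i$, which for the row $\ell$ of $v\in X$ is at most
\[
p(v)\;:=\;\frac{\wrow(\{v\}\times Y)}{0.99\,|\ell\setminus Z|}.
\]
Averaging (R3) over the $s\times s$ boxes inside $X\times Y$ gives $\wrow(X\times Y)\le1.1r^2$. By the inequality of arithmetic and geometric means, the numerators of the $p(v)$ have product at most $(1.1r)^r$. At most $20n^{3/4}$ rows contain more than $n/20$ cells of $Z$. For these rows the denominator is at least $\alpha n/2$, and for all others it is at least $0.94n$. Hence, as $r>n^{4/5}$,
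\[
\prod_{v\in X}p(v)\;\le\;\Bigl(\frac{1.18\,r}{n}\Bigr)^{r}\Bigl(\frac2\alpha\Bigr)^{20n^{3/4}}\;\le\;\Bigl(\frac{1.2\,r}{n}\Bigr)^{r}.
\]
Since $1.2r/n\le0.61$, the probability in \eqref{eq:markov}, summed over $X$ and $Y$, is at most
\[
\Bigl(\frac{\mathrm{e}n}{r}\Bigr)^{2r}\Bigl(\frac{1.2\,r}{n}\Bigr)^{10r}\;\le\;\bigl(1.44\,\mathrm{e}^2\cdot0.61^8\bigr)^r\;\le\;2^{-r}.
\]

Finally $\sum_{r\ge1}n^{-r}+\sum_{r>n^{4/5}}2^{-r}=o(1)$. Together with Step~2, this shows that $F$ has a perfect matching with probability $1-o(1)$.
\end{proof}

\section{Anchors prescribed in advance}\label{sec:hubs}

We turn to vertices whose degree is too large for Proposition~\ref{prop:core}. A standard count shows that there are few of them, and that their degrees add up to little more than $n$.

\begin{lemma}\label{lem:count}
Let $G$ be an $n$-vertex graph with $\kappa(G)\le t$, where $t\ge1$, and let $3\le L\le2\sqrt{n/t}$. Then fewer than $(2/L)\sqrt{n/t}$ vertices have degree greater than $L\sqrt{tn}$, and their degrees sum to at most $(1+2/L^2)n$.
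\end{lemma}

\begin{proof}
Every integer $j\ge0$ satisfies $j\le1+\binom j2$. So for any set $S$ of $k$ vertices,
\begin{equation}\label{eq:degsum}
\sum_{v\in S}\deg(v)\;=\;\sum_{u\in V}|N(u)\cap S|\;\le\;n+\sum_{u\in V}\binom{|N(u)\cap S|}{2}\;\le\;n+t\binom k2 .
\end{equation}
Put $x:=(2/L)\sqrt{n/t}\ge1$. If $\lceil x\rceil$ vertices had degree greater than $L\sqrt{tn}$, their degrees would sum to more than $2n$. But \eqref{eq:degsum} bounds that sum by $n+tx^2=n+4n/L^2<2n$. So there are fewer than $x$ such vertices, and \eqref{eq:degsum} bounds their degree sum by $n+tx^2/2=(1+2/L^2)n$.
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:two} both follow from the next statement.

\begin{proposition}[Large degrees]\label{prop:hubs}
For every $0<\eps\le\frac14$ there are $c>0$ and $n_0$ with the following property. Let $G$ and $H$ be graphs on $n\ge n_0$ vertices, each with codegree at most $c\ln n$ and maximum degree at most $(1-\eps)n$. Suppose that either
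\begin{enumerate}
\item[\textup{(a)}] $\Delta_1+\Delta_2\le(1-\eps)n$ in both graphs, or
\item[\textup{(b)}] $\Delta_2\ge\eps n$ in both graphs.
\end{enumerate}
Then $G$ and $H$ pack.
\end{proposition}

\begin{proof}
Put
\[
\alpha:=\frac\eps3,\qquad K:=\frac{100}{\eps},\qquad c:=\frac{\alpha}{32000K^2},\qquad t:=c\ln n,\qquad \rho:=\sqrt{tn},
\]
and let $n$ be large; in particular $t\ge1$. A vertex is a \emph{hub} if its degree exceeds $K\rho$, and \emph{light} if its degree is at most $3\rho$. Let $A$ and $B$ be the sets of hubs of $G$ and of $H$. By Lemma~\ref{lem:count}, each graph has at most $\sqrt n$ vertices that are not light, and
\begin{equation}\label{eq:hubs}
3\rho|A|\;\le\;0.06\,\eps n,\qquad \sum_{a\in A}\deg(a)\;\le\;(1+0.01\eps)n .
\end{equation}
The same bounds hold for $B$.

\emph{Splitting the hubs.} List $A$ as $a_1,a_2,\dots$ in order of nonincreasing degree. Let $A_1$ be the shortest initial segment with degree sum at least $\eps n$, or all of $A$ if there is no such segment, and put $A_2:=A\setminus A_1$. Either $A_1$ is a single vertex or its degree sum is less than $2\eps n$, so in both cases its degree sum is at most $(1-\eps)n$. If $A_2$ is nonempty, its degree sum is at most $(1-0.99\eps)n$, by \eqref{eq:hubs}. List $B$ as $b_1,b_2,\dots$ and split it in the same way. Then
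\begin{equation}\label{eq:room}
|V\setminus N(A_i)|\ge0.99\,\eps n\quad\text{and}\quad|W\setminus N(B_i)|\ge0.99\,\eps n\qquad(i=1,2).
\end{equation}

\emph{Anchoring the hubs.} We choose vertices $z_a\in W$ for $a\in A$, and $u_b\in V$ for $b\in B$, with three properties.
\begin{enumerate}
\item[(H1)] The $z_a$ are distinct, light and pairwise nonadjacent, and so are the $u_b$.
\item[(H2)] $z_a\notin N(B_{3-i})$ for $a\in A_i$, and $u_b\notin N(A_i)$ for $b\in B_i$.
\item[(H3)] For all $y\in W\setminus B$ and $v\in V\setminus A$, the quantities
\[
\load(y):=\sum_{a:\,z_a\in N(y)}\deg(a),\qquad \load(v):=\sum_{b:\,u_b\in N(v)}\deg(b)
\]
are at most $(1-\eps/2)n$.
\end{enumerate}
No condition links the $z_a$ to the $u_b$, so the two families can be chosen separately.

We first choose $z_{a_1}$, if $A\ne\emptyset$. In case (a) take any light vertex allowed by (H2); one exists by \eqref{eq:room}. In case (b) we have $A_1=\{a_1\}$ and $B_1=\{b_1\}$, and we require in addition that
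\begin{equation}\label{eq:first}
\deg(z_{a_1})\;\le\;4t/\eps .
\end{equation}
Such a vertex can be found in $N(b_1)$. Indeed, every vertex other than $b_1$ has at most $t$ neighbors in $N(b_1)$, and $|N(b_1)|\ge\eps n$. So the average degree of the vertices of $N(b_1)$ is at most $1+t/\eps\le2t/\eps$, and at least half of them have degree at most $4t/\eps$. Only $t|B_2|=o(n)$ of them lie in $N(B_2)$. In either case (H3) holds so far, because $\deg(a_1)\le(1-\eps)n$.

The remaining $z_a$ are chosen in the listed order, with loads computed from the choices already made. At the turn of $a\ne a_1$, call $y\in W\setminus B$ \emph{dangerous} if $\load(y)+\deg(a)>(1-\eps/2)n$. We claim that at most $16t/\eps^2$ vertices are dangerous.

In case (a), a dangerous $y$ has
\[
\load(y)\;>\;(1-\eps/2)n-\Delta_2(G)\;\ge\;\Delta_1(G)+\eps n/2 .
\]
Sum $\deg(a')\deg(a'')$ over the ordered pairs of distinct earlier hubs with $z_{a'},z_{a''}\in N(y)$. The result is at least $\load(y)\bigl(\load(y)-\Delta_1(G)\bigr)\ge(\eps n/2)^2$. Each pair contributes to at most $t$ vertices $y$, so by \eqref{eq:hubs} these sums total at most $t(2n)^2$. This proves the claim in case (a).

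In case (b), if $y\notin N(z_{a_1})$ then \eqref{eq:hubs} gives
\[
\load(y)+\deg(a)\;\le\;(1+0.01\eps)n-\deg(a_1)\;\le\;(1-0.99\eps)n .
\]
So every dangerous vertex is a neighbor of $z_{a_1}$, and the claim follows from \eqref{eq:first}.

By \eqref{eq:room}, condition (H2) leaves at least $0.99\eps n$ candidates for $z_a$. By \eqref{eq:hubs}, condition (H1) excludes at most $0.06\eps n+o(n)$ of them. Dangerous vertices are not hubs, so they have at most $16t\eps^{-2}K\rho=o(n)$ neighbors in total. We may therefore choose $z_a$ in accordance with (H1) and (H2) and adjacent to no dangerous vertex. This preserves (H3).

The $u_b$ are chosen by the same procedure with the two graphs exchanged. The one difference is that in case (b) the vertex $u_{b_1}$ must avoid $N(A_1)=N(a_1)$, so we look for it in $N(a_2)$. That set has at least $\eps n$ vertices, at least half of them have degree at most $4t/\eps$, and at most $t$ lie in $N(a_1)$.

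Let $P$ consist of the cells $(a,z_a)$ and $(u_b,b)$. No light vertex is a hub, so by (H1) the set $P$ meets each line at most once. Two cells of the same kind do not clash, again by (H1). Now let $a\in A_i$, and suppose that $z_a$ is adjacent to $b\in B$. By (H2) we have $b\in B_i$, and then $u_b$ is not adjacent to $a$. So $P$ contains no clashing pair.

\emph{Completing the packing.} Delete from $G$ and $H$ the vertices that occur in $P$. This leaves graphs $G'$ and $H'$ of the same order $n'\ge n-2\sqrt n$. Their codegrees are at most $t\le\ln n'$, and their maximum degrees are at most
\[
K\rho\;=\;\sqrt{\alpha n\ln n/32000}\;\le\;\sqrt{\alpha n'\ln n'/16000}.
\]
Let $Z$ be the set of cells of $V(G')\times V(H')$ that clash with a cell of $P$. By (H1) and \eqref{eq:hubs},
\[
|Z|\;\le\;3\rho\Bigl(\sum_{a\in A}\deg(a)+\sum_{b\in B}\deg(b)\Bigr)\;\le\;12\rho n\;\le\;(n')^{7/4}.
\]
The column of a vertex $y\in V(H')$ contains at most $\load(y)+3\rho|B|\le(1-0.44\eps)n$ cells of $Z$. So at least $0.44\eps n-2\sqrt n\ge\alpha n'$ of its cells lie outside $Z$. The same is true of rows. Proposition~\ref{prop:core} gives a packing of $G'$ and $H'$ disjoint from $Z$, and its union with $P$ is a packing of $G$ and $H$.
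\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:one}} and~\textup{\ref{thm:two}}]
We may assume that $\eps\le\frac14$. Theorem~\ref{thm:two} is immediate from case (a) of Proposition~\ref{prop:hubs}. For Theorem~\ref{thm:one}, apply the proposition with $\eps/2$ in place of $\eps$ and with $H$ a copy of $G$. If $\Delta_2(G)\ge\eps n/2$, then (b) holds. Otherwise $\Delta_1(G)+\Delta_2(G)\le(1-\eps/2)n$, and (a) holds.
\end{proof}

\subsection*{Graphs close to a star}
One range of degrees is left, and there a direct construction works for every $n$. It is a routine use of the many leaves of such a graph, which we include to keep the proof complete.

\begin{lemma}\label{lem:star}
Every $n$-vertex graph $G$ of girth at least five with $3n/4\le\Delta(G)\le n-2$ is packable.
\end{lemma}

\begin{proof}
Let $a$ be a vertex of maximum degree, and let $J$ be the set of the other vertices not adjacent to $a$. Then $1\le|J|\le n/4-1$. By the girth condition, $N(a)$ is independent and each vertex of $J$ has at most one neighbor in $N(a)$. Let $Q$ be the set of vertices of degree one in $N(a)$, and put $C:=V\setminus(Q\cup\{a\})$. The set $C$ consists of $J$ and at most $|J|$ vertices of $N(a)$. Hence $|C|\le2|J|$ and $|Q|=n-1-|C|\ge|C|$.

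Fix $u\in J$. It has at most $|J|-1$ neighbors in $J$ and at most one elsewhere, and $N(u)\subseteq C$. Define a permutation $\varphi$ of $V$ as follows. Send $u$ to $a$, and map $N(u)$ injectively into $J$. Fill the remaining positions of $C$ with vertices of $Q$. Map the vertices that are left onto $Q$ arbitrarily.

Every edge of $G$ either contains $a$ or lies inside $C$. An edge at $a$ is not the image of an edge, because $\varphi^{-1}(a)=u$ and the neighbors of $u$ are sent into $J$. An edge inside $C$ is not the image of an edge, because $\varphi^{-1}(C)$ is contained in $N(u)\cup Q$. That set is independent, since $G$ has no triangle and the only neighbor of a vertex of $Q$ is $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:girth}}]
Let $G$ have girth at least five, so that $\kappa(G)\le1$. If $\Delta(G)=n-1$ then $G$ is the star, as it has no triangle. If $3n/4\le\Delta(G)\le n-2$, apply Lemma~\ref{lem:star}. If $\Delta(G)<3n/4$, apply Theorem~\ref{thm:one} with $\eps=\frac14$, taking $n$ so large that $c\ln n\ge1$.
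\end{proof}

\begin{remark}
Triangles cannot be allowed in Theorem~\ref{thm:girth}, even if vertices of degree $n-1$ are excluded. The disjoint union of $K_{1,n-4}$ and $K_3$ has codegree $1$, and for $n\ge8$ it is one of the known graphs with $n-1$ edges that are not packable~\cite{BS}.
\end{remark}

\section{The lower bounds}\label{sec:lower}

The first example is a random graph, and the second is a classical one from finite geometry.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
(i) Let $G$ be the binomial random graph with edge probability $p:=\sqrt{7\ln n/n}$. By Chernoff's inequality, $\Delta(G)\le3\sqrt{n\ln n}$ with probability $1-o(1)$. The number of common neighbors of two given vertices is binomial with mean at most $7\ln n$. It exceeds $25\ln n$ with probability at most $(7\mathrm{e}/25)^{25\ln n}\le n^{-6}$. So $\kappa(G)\le25\ln n$ with probability $1-o(1)$.

Fix a permutation $\varphi$ of the vertices, and consider its orbits on pairs of vertices. From an orbit of length $k\ge2$ select $\lfloor k/2\rfloor\ge k/3$ disjoint sets of the form $\{e,\varphi(e)\}$. From an orbit of length one select the set $\{e\}$. This gives at least $\binom n2/3$ disjoint sets. Each is contained in $E(G)$ with probability at least $p^2$, independently of the others, and if one is then $\varphi$ sends an edge to an edge. Hence $G$ is packable with probability at most
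\[
n!\,\exp\Bigl(-\frac{p^2}{3}\binom n2\Bigr)\;\le\;\exp\Bigl(n\ln n-\tfrac76(n-1)\ln n\Bigr)\;=\;o(1).
\]

(ii) Let $q$ be a prime power and $n:=q^2+q+1$. The polarity graph $H$ of the projective plane of order $q$ has $n$ vertices, maximum degree $q+1$, no $4$-cycle and diameter two~\cite{ERS}. Let $G$ be the $n$-vertex tree with two adjacent centers of degrees $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, all other vertices being leaves. A packing must send the centers to nonadjacent vertices of $H$, and these have a common neighbor $y$. The vertex sent to $y$ is adjacent in $G$ to one of the centers. So an edge is sent to an edge, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The results above leave three problems open.

The first concerns small graphs. In the proof of Theorem~\ref{thm:girth}, the requirement $c\ln n\ge1$ alone forces $\ln n_0>10^{11}$. Better constants would reduce this, but Proposition~\ref{prop:core} depends on concentration and will not reach graphs of small order. A proof of Conjecture~\ref{con:frss} for every $n$ seems to need a different treatment of nearly regular graphs close to the Moore bound.

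The second concerns pairs of graphs of girth five. The polarity graph used for Theorem~\ref{thm:lower}(ii) contains triangles, so it does not rule out the following. Here $\delta$ denotes the minimum degree, and the two inequalities are clearly necessary.

\begin{question}
Do two graphs $G$ and $H$ of girth at least five, of the same sufficiently large order $n$, pack whenever $\Delta(G)+\delta(H)\le n-1$ and $\Delta(H)+\delta(G)\le n-1$?
\end{question}

The third is the constant in front of the logarithm. By Theorems~\ref{thm:one} and~\ref{thm:lower}, the least codegree of a non-packable $n$-vertex graph with maximum degree at most $(1-\eps)n$ is $\Theta(\ln n)$ for each fixed $\eps\in(0,1)$. We do not know its asymptotic value, nor whether that value depends on $\eps$.

\end{document}
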